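\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{topic}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mass}[1]{\lVert #1\rVert}

\title{The size of the M\"obius function of a semimodular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A problem of Lov\'asz and Stanley asks how large the M\"obius function of a
  lattice with $n$ elements can be. Lattices of subspaces reach $n^{2-o(1)}$,
  and the exponent $2$ is expected to be optimal. We prove that it is optimal
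  among semimodular lattices of rank $o(\log n)$. We obtain the bound
  $\binom{n+1}{2}$ for supersolvable geometric lattices and for real hyperplane
  arrangements, and the bound $n^{5/2}$ for all semimodular lattices. These
  bounds hold for the sum of $|\mu|$ over all intervals. The method is to
  compare the M\"obius number of a matroid with a weighted count of its
  complementary pairs of flats. The problem for arbitrary lattices is not
  settled here.
\end{abstract}

\subjclass[2020]{06A07, 06C10, 05B35, 52C35}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\begin{topic}{M\"obius inversion in lattices (Weisner, Rota).}
  The order relation of a finite poset is a triangular matrix of zeros and ones,
  and the M\"obius function $\mu$ is the inverse of this matrix. Its entries are
  alternating counts of chains, and they can be exponentially large in the size
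  of the poset. In a lattice much of this count cancels, as the theorems of
  Weisner and Rota~\cite{Rota} show. What remains is often of geometric
  interest. For the lattice of flats of a hyperplane arrangement, the numbers
  $|\mu(x,y)|$ count faces in the real case~\cite{Zaslavsky} and give the Betti
  numbers of the complement in the complex case~\cite{OS}.
\end{topic}

\begin{topic}{The extremal problem (Lov\'asz, Stanley).}
  How large can $|\mu(\hat0,\hat1)|$ be in a lattice with $n$ elements? The
  question, suggested by Lov\'asz, appears as an unsolved exercise in Chapter~3
  of Stanley's book~\cite{EC1}. The lattice of subspaces of $\F_q^d$ has about
  $q^{d^2/4}$ elements and M\"obius number $\pm q^{d(d-1)/2}$. Hence
  $n^{2-\varepsilon}$ is attained for every $\varepsilon>0$, and Stanley
  suggests that the exponent $2$ cannot be exceeded.
\end{topic}

\begin{topic}{Upper bounds (Ziegler, Goaoc et al.).}
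  Ziegler~\cite{Ziegler} solved the corresponding problem for posets and gave a
  subexponential bound for lattices. Quasi-polynomial bounds follow from the
  work of Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and Tancer~\cite{GMPST} on
  short inclusion--exclusion formulas. They can also be extracted from the
  partial identification method of Wigderson and Yehudayoff~\cite{WY}. We know
  of no published polynomial bound, even for geometric lattices.
\end{topic}

\medskip

Our results concern semimodular lattices. This class contains the lattices of
flats of all matroids, and in particular the conjecturally extremal examples. We
bound all intervals at once, through the \emph{mass}
$$
\mass{L} := \sum_{x\le y} |\mu(x,y)| .
$$

\begin{theorem}\label{thm:main}
  Let $L$ be a semimodular lattice of rank $r$ with $n$ elements. Then
  $$
  \mass{L}\le n^{5/2},
  \qquad\text{and}\qquad
  \mass{L}\le n^{2+1/k}\,k^{r}\quad\text{for every real } k\ge1 .
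  $$
\end{theorem}

The second inequality determines the exponent whenever the rank is unbounded
but small compared with $\log n$. For comparison, a geometric lattice has rank
at most $\log_2 n$, and a lattice of subspaces has rank $O(\sqrt{\log n})$.

\begin{cor}\label{cor:sharp}
  Suppose that $r(n)\to\infty$ and $r(n)=o(\log n)$. Among semimodular lattices
  with at most $n$ elements and rank at most $r(n)$, the largest value of
  $|\mu(\hat0,\hat1)|$ is $n^{2+o(1)}$.
\end{cor}

In two classical families no restriction on the rank is needed, and there is no
error term.

\begin{theorem}\label{thm:exact}
  Let $L$ be a geometric lattice with $n$ elements. If $L$ is supersolvable, or
  is the lattice of flats of a real hyperplane arrangement, then
  $$
  \mass{L}\le\binom{n+1}{2}.
  $$
\end{theorem}

These theorems fall short of the full problem in two respects. They say nothing
about general lattices, and for semimodular lattices of unrestricted rank they
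only place the exponent between $2$ and $5/2$.

\begin{topic}{Pairs in place of chains.}
  A bound of order $n^2$ suggests that whatever $\mu$ counts should be recorded
  by two elements of the lattice. We use \emph{splittings}, the pairs of flats
  that correspond to direct sum decompositions of a vector space. A splitting of
  a contraction $M/a$ is a pair of flats of $M$ meeting in $a$. It becomes a
  splitting of $M$ when one of the two flats is replaced by a hyperplane of that
  flat which avoids $a$. In doing so we gain a choice in one flat and forget a
  point of the other. We have no comparison between gain and loss for an
  individual pair. But exchanging the two flats inverts their ratio, so on
  average nothing is lost.
\end{topic}

\begin{topic}{Weights.}
  That argument suffices when there are enough modular hyperplanes. In general
  we run it along a deletion--contraction sequence, and the cost of forgetting
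  the point is then a sum of harmonic type, which is unbounded. To make the sum
  telescope, we weight each splitting by a small power of the M\"obius numbers
  of its two flats. H\"older's inequality removes the weights at the end. The
  cube root is a power for which nothing is lost from one rank to the next, and
  it gives the exponent $5/2$.
\end{topic}

\medskip

The paper is arranged as follows. Section~\ref{sec:prelim} collects the
identities we use. Section~\ref{sec:split} introduces splittings and proves the
averaging lemma. In Section~\ref{sec:unweighted} we count splittings without
weights. The real case is treated there by a different argument, which assigns
to each bounded region a longest chord in a generic direction.
Section~\ref{sec:weighted} contains the weighted count, valid for every matroid.
In Section~\ref{sec:mass} we sum over intervals, prove the results stated above,
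and interpret them for arrangements.

\begin{topic}{Related work.}
  Lemma~\ref{lem:greene} is an inequality of Greene~\cite{Greene75}, of which we
  include a short proof. Corollary~\ref{cor:many} is a statement of the type
  `a matroid has many hyperplanes', in the tradition of de~Bruijn and
  Erd\H{o}s~\cite{dBE} and Greene~\cite{Greene70}. Double counting with
  reciprocal weights is familiar from that subject. Dowling and
  Wilson~\cite{DW} gave lower bounds for the Whitney numbers of both kinds,
  whereas we bound those of the first kind in terms of those of the second.
  Longest chords in a fixed direction are classical in convexity, under the
  name of affine diameters; see~\cite{Soltan}.
\end{topic}

\section{Preliminaries on lattices and matroids}\label{sec:prelim}

All lattices and matroids are finite, and all matroids are without loops. We
refer to \cite{EC1} and \cite{Oxley} for background.

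\begin{topic}{Lattices.}
  A lattice is \emph{semimodular} if it is graded and its rank function
  satisfies
  $$
  \rho(u)+\rho(v)\ge\rho(u\vee v)+\rho(u\wedge v).
  $$
  Reversing the order changes neither size nor mass, so our results also apply
  to the duals of semimodular lattices.

  We use two theorems valid in every lattice~\cite[\S3.9]{EC1}. Weisner's
  theorem and its dual say that for $a\ne\hat0$ and $h\ne\hat1$,
  \begin{equation}\label{eq:weisner}
    \sum_{x\vee a=\hat1}\mu(\hat0,x)=0,
    \qquad\qquad
    \sum_{x\wedge h=\hat0}\mu(x,\hat1)=0 .
  \end{equation}
  The crosscut theorem says that
  \begin{equation}\label{eq:crosscut}
    \mu(\hat0,\hat1)=\sum_A(-1)^{|A|},
  \end{equation}
  where $A$ runs through the sets of atoms with join $\hat1$.
\end{topic}

\begin{topic}{The M\"obius number of a matroid.}
  Let $M$ be a matroid of rank $r$ on a set $E$. Its flats form a geometric
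  lattice, and every geometric lattice arises in this way from a simple matroid.
  By Rota's sign theorem~\cite{Rota}, the integer
  $$
  b(M):=(-1)^r\mu(\emptyset,E)
  $$
  is positive. It depends only on the lattice of flats, so it is unchanged by
  simplification. The crosscut theorem takes the form
  \begin{equation}\label{eq:whitney}
    b(M)=\sum_{A\text{ spanning}}(-1)^{|A|-r},
  \end{equation}
  which also holds in the presence of parallel elements.

  We regard a subset $X\subseteq E$ as a matroid by restriction, and accordingly
  write $b(X)$ and speak of hyperplanes of $X$. If $M$ is simple and $a\in X$,
  then the contraction $X/a$ has no loops, so $b(X/a)$ is defined.
\end{topic}

\begin{lemma}\label{lem:dc}
  Let $M$ be simple and $a\in E$. If $a$ is a coloop then $b(M)=b(M/a)$.
  Otherwise $b(M)=b(M/a)+b(E\setminus a)$.
\end{lemma}
\begin{proof}
  Separate the terms of \eqref{eq:whitney} according to whether $a\in A$.
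\end{proof}

\begin{lemma}\label{lem:mono}
  If $X\subseteq E$ spans $M$, then $b(X)\le b(M)$.
\end{lemma}
\begin{proof}
  Keep one element of each parallel class, taking it from $X$ when possible.
  This reduces to the case where $M$ is simple. Now delete the elements outside
  $X$ one at a time. None is a coloop when it is deleted, so
  Lemma~\ref{lem:dc} shows that $b$ does not increase.
\end{proof}

\begin{lemma}\label{lem:hyp}
  Let $M$ be simple and $a\in E$, and let $H$ run through the hyperplanes of $M$
  that avoid $a$. Then
  $$
  \sum_H b(H)=b(M),\qquad\text{and}\qquad b(H)\le b(M/a)\ \text{ for each } H.
  $$
\end{lemma}
\begin{proof}
  The flats whose join with $a$ is $E$ are these hyperplanes and $E$ itself, so
  the equality is the first identity in \eqref{eq:weisner}. Since
  $a\notin\cl(H)$, the matroids $M$ and $M/a$ have the same restriction to $H$.
  Moreover $H$ spans $M/a$. The inequality now follows from
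  Lemma~\ref{lem:mono}.
\end{proof}

\begin{cor}\label{cor:many}
  In the same situation, for $0\le\lambda\le1$,
  $$
  \sum_H b(H)^\lambda\ \ge\ b(M/a)^{\lambda}\cdot\frac{b(M)}{b(M/a)} .
  $$
\end{cor}
\begin{proof}
  Sum the inequalities $b(H)^\lambda\ge b(H)\,b(M/a)^{\lambda-1}$.
\end{proof}

\section{Splittings}\label{sec:split}

\begin{topic}{Splittings.}
  A \emph{splitting} of a matroid $M$ of rank $r$ is an ordered pair $(U,V)$ of
  flats such that
  $$
  \rk U+\rk V=r=\rk(U\cup V).
  $$
  By submodularity the two flats are disjoint. We write $N(M)$ for the number of
  splittings. For $0<\lambda\le1$ we also consider the weighted count
  $$
  N_\lambda(M):=\sum_{(U,V)}\bigl(b(U)\,b(V)\bigr)^\lambda .
  $$
  Here and below, a sum indexed by $(U,V)$ runs over splittings. Both counts
  depend only on the lattice of flats.
\end{topic}

\begin{lemma}[Greene~\cite{Greene75}]\label{lem:greene}
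  For each flat $U$ of $M$,
  $$
  \sum_{V\,:\,(U,V)\text{ a splitting}} b(U)\,b(V)\ \le\ b(M).
  $$
\end{lemma}
\begin{proof}
  We may take $M$ simple, and we use induction on its rank. If $U$ is empty then
  $V=E$, and equality holds. Otherwise choose $a\in U$. By Lemma~\ref{lem:hyp}
  the left-hand side is the sum of $b(U')\,b(V)$, where $V$ is as before and
  $U'$ is a hyperplane of $U$ avoiding $a$.

  For such a pair, $H=\cl(U'\cup V)$ is a hyperplane of $M$, and $(U',V)$ is a
  splitting of $H$. The flat $H\cap U$ contains $U'$, and it differs from $U$
  because $U\cup V$ spans. Thus $U'=H\cap U$, and in particular $a\notin H$.
  Group the terms according to $H$. Since $H$ determines $U'$, the induction
  hypothesis bounds each group by $b(H)$. By Lemma~\ref{lem:hyp} the total is at
  most $b(M)$.
\end{proof}

\begin{topic}{Hinges.}\label{hinges}
  Let $M$ be simple of rank $r$, and let $a\in E$. A \emph{hinge at $a$} is an
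  ordered pair $(U,W)$ of flats containing $a$ such that
  $$
  \rk U+\rk W=r+1,\qquad \rk(U\cup W)=r .
  $$
  The flats of $M/a$ correspond to the flats of $M$ containing $a$, with the
  rank lowered by one. Hinges at $a$ therefore correspond to splittings of
  $M/a$.

  Let $(U,W)$ be a hinge at $a$, and let $V$ be a hyperplane of $W$ avoiding
  $a$. Then $W=\cl(V\cup a)$. As $a\in U$, the set $U\cup V$ spans, and so
  $(U,V)$ is a splitting of $M$. For fixed $a$, this splitting determines the
  hinge from which it came.
\end{topic}

The next lemma is the averaging step described in the introduction.

\begin{lemma}\label{lem:average}
  Let $M$ be simple and $a\in E$. Let $g\ge0$ and $h>0$ be functions on the
  flats containing $a$, and let $f\ge0$ be a function on the flats avoiding $a$.
  Suppose that for every flat $W$ containing $a$,
  \begin{equation}\label{eq:options}
    \sum_V f(V)\ \ge\ \frac{g(W)}{h(W)},
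  \end{equation}
  where $V$ runs through the hyperplanes of $W$ avoiding $a$. Then
  $$
  \sum_{(U,W)\text{ a hinge at }a} g(U)\,g(W)
  \ \le\ \sum_{(U,V)\,:\,a\in U} h(U)\,g(U)\,f(V).
  $$
\end{lemma}
\begin{proof}
  The set of hinges is symmetric in $U$ and $W$, and $t+t^{-1}\ge2$ for $t>0$.
  Hence
  $$
  \sum_{\text{hinges}} g(U)\,g(W)
  \ \le\ \sum_{\text{hinges}} g(U)\,g(W)\,\frac{h(U)}{h(W)} .
  $$
  Apply \eqref{eq:options} to each term on the right. The result is a sum of
  terms $h(U)g(U)f(V)$ indexed by triples $(U,W,V)$. By \ref{hinges}, the map
  $(U,W,V)\mapsto(U,V)$ is an injection into the splittings with $a\in U$.
\end{proof}

\section{Counting splittings without weights}\label{sec:unweighted}

In this section we prove the inequality $N(M)\ge 2\,b(M)$ for two classes of
matroids of positive rank. In rank one it is an equality, since $b(M)=1$ and the
splittings are $(\emptyset,E)$ and $(E,\emptyset)$.

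\begin{topic}{Supersolvable matroids.}\label{supersolvable}
  A flat $X$ is \emph{modular} if
  $\rk X+\rk Y=\rk(X\cup Y)+\rk(X\cap Y)$ for every flat $Y$. In particular, a
  modular hyperplane meets every flat of rank at least two. A matroid, or its
  lattice of flats, is \emph{supersolvable} if some maximal chain of flats
  consists of modular flats. Every interval of such a lattice is again
  supersolvable~\cite{Stanley72}.
\end{topic}

\begin{prop}\label{prop:ss}
  If $M$ is supersolvable of positive rank, then $N(M)\ge2\,b(M)$.
\end{prop}
\begin{proof}
  We use induction on the rank, and may assume that $M$ is simple of rank at
  least two. Fix a modular hyperplane $H$, and let $U$ be a flat not contained
  in $H$. The only flats of $U$ disjoint from $H$ are the empty set and the
  points of $U\setminus H$. The second identity in \eqref{eq:weisner}, applied
  to the element $U\cap H$ of the lattice of flats of $U$, therefore gives
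  \begin{equation}\label{eq:modular}
    b(U)=\sum_{a\in U\setminus H} b(U/a).
  \end{equation}

  For each $a\notin H$, apply Lemma~\ref{lem:average} with $f=g=1$ and
  $h(U)=b(U/a)/b(U)$. Its hypothesis is Corollary~\ref{cor:many} for the matroid
  $W$, with $\lambda=0$. Summing over $a$ and using \eqref{eq:modular}, we get
  $$
  \sum_{a\notin H}N(M/a)
  \ \le\ \sum_{(U,V)}\ \sum_{a\in U\setminus H}\frac{b(U/a)}{b(U)}
  \ \le\ N(M).
  $$
  By induction the left-hand side is at least $2\sum_{a\notin H}b(M/a)$. This
  equals $2\,b(M)$, by \eqref{eq:modular} with $U=E$.
\end{proof}

\begin{topic}{Real arrangements.}\label{real}
  Let $M$ be a simple matroid of rank $r\ge2$, represented by linear forms
  $\ell_e$ on $\R^r$. To a flat $U$ belongs the subspace
  $X_U=\bigcap_{e\in U}\ker\ell_e$, of codimension $\rk U$. A pair of flats
  $(U,V)$ is a splitting precisely when
  $$
  X_U\oplus X_V=\R^r .
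  $$

  Choose a linear form $\varphi$ that does not vanish identically on any nonzero
  $X_U$. The hyperplanes $\ker\ell_e$ cut out an arrangement in the affine space
  $\{\varphi=1\}$. Its nonempty intersections correspond to the flats $U\ne E$,
  and the smallest of them are points. For such an arrangement, Zaslavsky's
  theorem~\cite{Zaslavsky} gives the number of bounded regions as
  $$
  \Bigl|\sum_{U\ne E}\mu(\emptyset,U)\Bigr| = b(M).
  $$
\end{topic}

\begin{prop}\label{prop:real}
  If $M$ has positive rank and is representable over $\R$, then
  $N(M)\ge2\,b(M)$.
\end{prop}
\begin{proof}
  We may assume that we are in the situation of \ref{real}. Consider those
  subspaces $X_U+X_V$ that are neither $0$ nor $\R^r$. The form $\varphi$ is
  nonzero on each of them, so each meets $\ker\varphi$ in a proper subspace of
  $\ker\varphi$. Choose $p\in\ker\varphi$ outside all of them. Taking
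  $U=V=\{e\}$ shows that $\ell_e(p)\ne0$ for every $e$.

  Let $C$ be the closure of a bounded region. The set
  $$
  Q=\{(x,t)\ :\ x\in C,\ x+tp\in C\}
  $$
  is a polytope. Choose a vertex $(x,t)$ of $Q$ at which $t$ is maximal. Then
  $t>0$, since $C$ has interior points in $\{\varphi=1\}$. Put $y=x+tp$, and
  define flats
  $$
  U=\{e:\ell_e(x)=0\},\qquad V=\{e:\ell_e(y)=0\}.
  $$

  We claim that $(U,V)$ is a splitting. The subspace $X_U+X_V$ contains
  $p=(y-x)/t$, so it is all of $\R^r$. Let $z\in X_U\cap X_V$. For small
  $\varepsilon$ of either sign, the points
  $$
  \frac{x+\varepsilon z}{1+\varepsilon\varphi(z)}
  \qquad\text{and}\qquad
  \frac{y+\varepsilon z}{1+\varepsilon\varphi(z)}
  $$
  lie in $C$, because no $\ell_e$ changes its sign or ceases to vanish. They
  differ by $tp/(1+\varepsilon\varphi(z))$, so maximality of $t$ forces
  $\varphi(z)=0$. Then $(x\pm\varepsilon z,t)\in Q$, and $z=0$ since $(x,t)$ is
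  a vertex. This proves the claim.

  The splitting determines the region. Indeed, the components of $p$ in $X_U$
  and $X_V$ are $-x/t$ and $y/t$, and together with $\varphi(x)=1$ they
  determine $t$, $x$ and $y$. Each $\ell_e$ has weakly the same sign at $x$ and
  $y$, and it does not vanish at both because $\ell_e(p)\ne0$. So $(x+y)/2$ lies
  in the interior of $C$, and this identifies $C$.

  We have obtained $b(M)$ distinct splittings. For each of them, $\varphi$ is
  negative on the first component of $p$ and positive on the second. Exchanging
  the two flats therefore produces $b(M)$ further splittings.
\end{proof}

\section{Counting splittings with weights}\label{sec:weighted}

We turn to arbitrary matroids. The identity \eqref{eq:modular} is no longer
available, and deletion--contraction takes its place.

\begin{topic}{Admissible constants.}
  Let $0<\lambda\le1$. We call a real number $K$ \emph{admissible for $\lambda$}
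  if
  \begin{equation}\label{eq:admissible}
    (1-y)^{1+\lambda}\le K\,(1-y^\lambda)\qquad\text{for all } 0\le y\le1 .
  \end{equation}
  By homogeneity, this is the same as asking that
  \begin{equation}\label{eq:telescope}
    \frac{(B-B')^{1+\lambda}}{B}\ \le\ K\,\bigl(B^\lambda-(B')^\lambda\bigr)
  \end{equation}
  whenever $0\le B'\le B$ and $B>0$.
\end{topic}

\begin{lemma}\label{lem:constants}
  The constant $1/\lambda$ is admissible for $\lambda$, and the constant $2$ is
  admissible for $\lambda=1/3$.
\end{lemma}
\begin{proof}
  The first assertion follows from the concavity inequality
  $1-y^\lambda\ge\lambda(1-y)$. For the second, put $y=s^3$, cube both sides of
  \eqref{eq:admissible}, and cancel $(1-s)^3$. It remains to show that
  $$
  (1-s)(1+s+s^2)^4\le8\qquad\text{for } 0\le s\le1 .
  $$
  The left-hand side equals $(1-s^3)(1+s+s^2)^3$, which for $s\le1/2$ is at most
  $(7/4)^3<8$. For $1/2\le s\le1$ we have $(2s-1)(s-1)\le0$, that is,
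  $1+s+s^2\le(1+5s)/2$. The inequality of arithmetic and geometric means gives
  $$
  20(1-s)\cdot(1+5s)^4\le(24/5)^5<2560 .
  $$
  Dividing by $20\cdot2^4=320$ finishes the proof.
\end{proof}

\begin{topic}{Initial segments.}\label{segments}
  Let $M$ be a simple matroid of rank $r\ge1$ on $E=\{1,\dots,m\}$. For a flat
  $U$ and $0\le t\le m$, put $U_t=U\cap\{1,\dots,t\}$ and
  $$
  b_t(U):=\begin{cases}
    b(U_t) & \text{if $U_t$ spans $U$,}\\
    0 & \text{otherwise.}
  \end{cases}
  $$
  For $a\in E$, let $d_a(U):=b_a(U)-b_{a-1}(U)$. By Lemma~\ref{lem:dc},
  \begin{equation}\label{eq:increment}
    d_a(U)=\begin{cases}
      b(U_a/a) & \text{if $a\in U$ and $U_a$ spans $U$,}\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
  In particular $b_t(U)$ is nondecreasing in $t$, with final value $b(U)$. Note
  that $U\mapsto U_a$ is a rank-preserving bijection from the flats of $M$ that
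  are spanned by $U_a$ to the flats of the matroid $E_a$.

  Let $A$ be the set of those $a$ for which $E_a$ spans $M$, and for $a\in A$
  put $M_a:=E_a/a$. These are matroids of rank $r-1$ without loops. Summing
  \eqref{eq:increment} for $U=E$ gives
  \begin{equation}\label{eq:recursion}
    b(M)=\sum_{a\in A}b(M_a).
  \end{equation}
\end{topic}

The weighted count satisfies a matching inequality.

\begin{lemma}\label{lem:step}
  In the situation of \ref{segments}, if $K$ is admissible for $\lambda$ then
  $$
  \sum_{a\in A}N_\lambda(M_a)\ \le\ \frac K2\,N_\lambda(M).
  $$
\end{lemma}
\begin{proof}
  Fix $a\in A$. The splittings of $M_a$ correspond to the hinges $(U,W)$ of $M$
  at $a$ for which $U_a$ spans $U$ and $W_a$ spans $W$. By \eqref{eq:increment},
  $$
  N_\lambda(M_a)=\sum_{(U,W)\text{ a hinge at }a}d_a(U)^\lambda\,d_a(W)^\lambda .
  $$
  We apply Lemma~\ref{lem:average} with
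  $$
  g(U)=d_a(U)^\lambda,\qquad f(V)=b_a(V)^\lambda,\qquad
  h(U)=\frac{d_a(U)}{b_a(U)},
  $$
  except that we put $h(U)=1$ when $d_a(U)=0$. The hypothesis
  \eqref{eq:options} is trivial if $d_a(W)=0$. If $d_a(W)>0$, the nonzero terms
  on its left-hand side correspond to the hyperplanes of $W_a$ avoiding $a$, and
  it is Corollary~\ref{cor:many} for the matroid $W_a$.

  Summing the conclusion over $a$, we find
  \begin{equation}\label{eq:load}
    \sum_{a\in A}N_\lambda(M_a)\le\sum_{(U,V)}c(U,V),
  \end{equation}
  where
  $$
  c(U,V):=\sum_{\substack{a\in U\\ d_a(U)>0}}
  \frac{d_a(U)}{b_a(U)}\,\bigl(d_a(U)\,b_a(V)\bigr)^\lambda .
  $$

  Now fix a splitting $(U,V)$, and consider the nondecreasing sequence
  $B_t:=b_t(U)\,b_t(V)$. If $a\in U$ then $a\notin V$, so
  $$
  B_a-B_{a-1}=d_a(U)\,b_a(V).
  $$
  Hence the term of $c(U,V)$ indexed by $a$, if nonzero, equals
  $(B_a-B_{a-1})^{1+\lambda}/B_a$. The same description, with the same sequence
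  $B_t$, holds for the terms of $c(V,U)$, which are indexed by $a\in V$. Since
  $U$ and $V$ are disjoint, \eqref{eq:telescope} yields
  $$
  c(U,V)+c(V,U)\ \le\ K\sum_{a=1}^m\bigl(B_a^\lambda-B_{a-1}^\lambda\bigr)
  \ \le\ K\,\bigl(b(U)\,b(V)\bigr)^\lambda .
  $$
  Summing over all splittings shows that twice the right-hand side of
  \eqref{eq:load} is at most $K\,N_\lambda(M)$.
\end{proof}

\begin{theorem}\label{thm:weighted}
  If $K$ is admissible for $\lambda$, then every matroid $M$ of rank $r$
  satisfies
  $$
  b(M)\le(K/2)^r\,N_\lambda(M).
  $$
  In particular,
  $$
  b(M)\ \le\ \sum_{(U,V)}\bigl(b(U)\,b(V)\bigr)^{1/3}.
  $$
\end{theorem}
\begin{proof}
  In rank zero both sides equal $1$. In positive rank we may assume that $M$ is
  simple. By \eqref{eq:recursion}, induction and Lemma~\ref{lem:step},
  $$
  b(M)\le(K/2)^{r-1}\sum_{a\in A}N_\lambda(M_a)\le(K/2)^r\,N_\lambda(M).
  $$
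  The special case comes from Lemma~\ref{lem:constants}.
\end{proof}

\section{The mass of a semimodular lattice}\label{sec:mass}

Throughout this section, $L$ is a semimodular lattice of rank $r$ with $n$
elements. A pair of elements has only one meet and one join, so different
intervals never compete for the same splitting. This is why summing over
intervals costs nothing.

\begin{lemma}\label{lem:interval}
  Let $x\le y$ in $L$, with $\mu(x,y)\ne0$. There are a matroid $M_{xy}$ of rank
  $\rho(y)-\rho(x)$ and an injection $j$ from its flats into $L$, such that
  $b(M_{xy})=|\mu(x,y)|$ and
  $$
  j(U)\wedge j(V)=x,\qquad j(U)\vee j(V)=y
  $$
  for every splitting $(U,V)$ of $M_{xy}$.
\end{lemma}
\begin{proof}
  Let $E$ be the set of atoms of $[x,y]$. For $A\subseteq E$, let $j(A)$ be the
  join of $A$ in $[x,y]$. The function $A\mapsto\rho(j(A))-\rho(x)$ vanishes on
  the empty set, equals $1$ on singletons, and is monotone and submodular. It is
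  therefore the rank function of a matroid $M_{xy}$. The closure of $A$ is
  $\{e\in E: e\le j(A)\}$, so $j$ is injective on flats.

  Since $\mu(x,y)\ne0$, formula \eqref{eq:crosscut} shows that $j(E)=y$. The
  spanning sets are then exactly the sets with join $y$, and comparing
  \eqref{eq:crosscut} with \eqref{eq:whitney} gives $b(M_{xy})=|\mu(x,y)|$.

  For a splitting $(U,V)$ we have $j(U)\vee j(V)=y$ and
  $\rho(j(U))+\rho(j(V))=\rho(x)+\rho(y)$. By semimodularity the meet has rank
  at most $\rho(x)$. It lies above $x$, so it equals $x$.
\end{proof}

\begin{prop}\label{prop:mass}
  Let $0<\lambda<1$, and let $K\ge2$ be admissible for $\lambda$. Then
  $$
  \mass{L}^{1-\lambda}\ \le\ (K/2)^r\,n^{2-\lambda}.
  $$
\end{prop}
\begin{proof}
  Let $T$ be the set of quadruples $(x,y,U,V)$ in which $\mu(x,y)\ne0$ and
  $(U,V)$ is a splitting of $M_{xy}$. By Lemma~\ref{lem:interval}, such a
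  quadruple is determined by the pair $(j(U),j(V))$. Hence $|T|\le n^2$. Each
  $M_{xy}$ has at most $n$ flats, so Lemma~\ref{lem:greene} gives
  $$
  \sum_T b(U)\,b(V)\le n\,\mass{L}.
  $$
  By Theorem~\ref{thm:weighted} and H\"older's inequality,
  \begin{align*}
    \mass{L}
    &\le(K/2)^r\sum_T\bigl(b(U)\,b(V)\bigr)^\lambda\\
    &\le(K/2)^r\,|T|^{1-\lambda}\Bigl(\sum_T b(U)\,b(V)\Bigr)^{\lambda}
    \ \le\ (K/2)^r\,n^{2-\lambda}\,\mass{L}^\lambda . \qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\lambda=1/3$ and $K=2$ in Proposition~\ref{prop:mass}. This gives
  $\mass{L}^{2/3}\le n^{5/3}$, which is the first bound. For the second, take
  $\lambda=1/(k+1)$ and $K=k+1$, to obtain
  $$
  \mass{L}\le n^{2+1/k}\,\Bigl(\frac{k+1}{2}\Bigr)^{r(k+1)/k}.
  $$
  Convexity of $t\log t$ between $1$ and $k$ gives
  $(k+1)\log\frac{k+1}{2}\le k\log k$, so the last factor is at most $k^r$.
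\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Both classes of lattices are closed under taking intervals. By
  Propositions~\ref{prop:ss} and~\ref{prop:real}, for every $x<y$ there are
  therefore at least $2\,|\mu(x,y)|$ ordered pairs with meet $x$ and join $y$.
  Each such pair consists of two distinct elements, so
  $\sum_{x<y}|\mu(x,y)|\le\binom n2$. The terms with $x=y$ contribute $n$.
\end{proof}

\begin{topic}{Example.}\label{subspaces}
  Let $L$ be the lattice of subspaces of $\F_q^d$. It is supersolvable, and
  $|\mu(\hat0,\hat1)|=q^{d(d-1)/2}$. The number of subspaces of dimension $i$ is
  at most
  $$
  q^{i(d-i)}\prod_{t\ge1}(1-2^{-t})^{-1}\le4\,q^{d^2/4},
  $$
  so $L$ has at most $4(d+1)\,q^{d^2/4}$ elements. In particular, the exponent
  $2$ in Theorem~\ref{thm:exact} cannot be lowered for supersolvable geometric
  lattices.
\end{topic}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
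  For fixed $k$ we have $k^{r(n)}=n^{o(1)}$, so Theorem~\ref{thm:main} gives the
  upper bound $n^{2+1/k+o(1)}$. Here $k$ is arbitrary.

  For the lower bound, fix $d\ge2$. For large $n$ we have $d\le r(n)$. Let $q$
  be the largest power of $2$ with $4(d+1)\,q^{d^2/4}\le n$. The lattice of
  \ref{subspaces} then has at most $n$ elements, and
  $|\mu(\hat0,\hat1)|\ge c_d\,n^{2-2/d}$ for a constant $c_d>0$. Here $d$ is
  arbitrary.
\end{proof}

\begin{topic}{Faces and Betti numbers.}
  Consider a central hyperplane arrangement with $n$ flats and lattice of flats
  $L$. Over $\R$, the total number of faces of all dimensions is $\mass{L}$, by
  Zaslavsky's theorem~\cite{Zaslavsky}. So the arrangement has at most
  $\binom{n+1}{2}$ faces, whatever the dimension of the ambient space. Over
  $\mathbb{C}$, the sum of the Betti numbers of the complement is
  $\sum_y|\mu(\hat0,y)|$, by the theorem of Orlik and Solomon~\cite{OS}. This
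  sum is thus at most $n^{5/2}$.
\end{topic}

\begin{topic}{Inclusion--exclusion.}
  Over any field, M\"obius inversion writes the indicator function of the union
  of the hyperplanes as a combination of the indicator functions of their
  intersections, with coefficients $-\mu(\hat0,y)$. The absolute values of these
  coefficients add up to at most $n^{5/2}$. For hyperplane arrangements this
  gives formulas of size polynomial in the number of flats, where the bound
  of~\cite{GMPST} for arbitrary set systems is quasi-polynomial.
\end{topic}

\begin{topic}{Remark.}
  Size and mass are both multiplicative under products of lattices. A bound
  $\mass{L}\le n^{2+o(1)}$ for all geometric lattices would therefore already
  imply $\mass{L}\le n^2$. The latter would follow, for all semimodular
  lattices, if $N(M)\ge b(M)$ held for every matroid. We do not know whether it
  does.
\end{topic}

\end{document}
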